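\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\unth}{\underline\theta}

\title{Acceleration without spatial sorting in the non-local\\ cane toads equation with a periodic habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-local cane toads equation with unbounded motility in a periodic habitat. When the habitat is strongly heterogeneous, we prove that every level set of the population is at $c_*t^{3/2}+o(t^{3/2})$, and we identify the limiting profile of the front and the distribution of traits behind it. The constant $c_*$ solves a fixed point problem and is given neither by averaging the habitat nor by linearizing the equation. Although the front accelerates, the individuals at the front have bounded motility, and are slower than those in the core. In weakly heterogeneous habitats, by contrast, their motility grows linearly in time.
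\end{abstract}

\section{Introduction}

Cane toads have crossed northern Australia at an increasing speed, and the animals that reach a new site first are unusually good dispersers \cite{Phillips}. The accepted explanation is spatial sorting \cite{Shine}: mobile individuals collect at the edge of the range, some of their offspring are more mobile still, and the front accelerates. Another classical principle points the opposite way. When the quality of the habitat varies in space, slow dispersers have the advantage, because they stay in the good places \cite{Hastings,Dockery}. A real invasion is subject to both effects, and it is natural to ask what they produce together.

We address this question for the equation
\begin{equation}\label{toads}
n_t=\theta n_{xx}+n_{\theta\theta}+r(x)\,n\,(1-\rho),\qquad \rho(t,x)=\int_\Theta n(t,x,\theta)\,d\theta,\qquad n_\theta(t,x,\unth)=0 .
\end{equation}
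Here $x\in\R$ is the position and $\theta\in\Theta=[\unth,\infty)$, with $\unth>0$, is the motility. The growth rate $r$ is smooth, positive and $\ell$-periodic. The initial condition is continuous, compactly supported, non-negative and non-zero. The equation has no comparison principle.

For $r\equiv1$, this is the model of \cite{Benichou}, for which spreading at the rate $t^{3/2}$ was predicted in \cite{BCMetal}. Berestycki, Mouhot and Raoul \cite{BMR} and Bouin, Henderson and Ryzhik \cite{BHR} located the front at $\frac43t^{3/2}$ when the competition is local in the trait; see also \cite{HPS}. For the non-local equation, \cite{BHR} contains the same upper bound and a smaller lower bound along a sequence of times. Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} then discovered that the population behind the front slows it down. They identified a constant $\alpha^*\approx1.315$ that describes certain level sets along certain sequences of times. Bouin, Chan, Henderson and Kim \cite{BCHK} added a mortality that is unbounded in $\theta$, and found the order of magnitude of the spreading. In all of these works the habitat is independent of $x$.

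The habitat enters our spreading law through two numbers. With $\T=\R/\ell\Z$, they are
\begin{equation}\label{alam}
a=\frac1\ell\int_\T r\,dx,\qquad
\lambda=\sup_{\|f\|_{L^2(\T\times\Theta)}=1}\int_{\T\times\Theta}\big(rf^2-\theta f_x^2-f_\theta^2\big).
\end{equation}
Very mobile individuals average the habitat and grow at the rate $a$. The number $\lambda\ge a$ is the growth rate of a small population of slow individuals. If $r(x)=r_0(x/\ell)$, then $\lambda\to\max r_0$ as $\ell\to\infty$. Hence the assumption $\lambda\ge7a$ made below holds when the good patches are wide, occupy a small fraction of the line, and are separated by poor terrain.

\subsubsection*{The spreading rate}

For $m\in(0,1)$, let $x_m(t)=\max\{x:\rho(t,x)\ge m\}$.

\begin{theorem}[\bf The sharp rate of acceleration]\label{thm:rate}
Assume that $\lambda\ge7a$. Then, for every $m\in(0,1)$,
\[
\lim_{t\to\infty}\frac{x_m(t)}{t^{3/2}}=c_* .
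\]
Here $c_*=\tau_*^{-3/2}$, and $\tau_*$ is the unique fixed point of the function $F$ defined in \eqref{F}, which depends only on $a$ and $\lambda$. Moreover,
\begin{equation}\label{cbounds}
\frac13\lambda^{3/4}<c_*<\frac13\lambda^{3/4}\Big(1-\frac a\lambda\Big)^{-3/4}.
\end{equation}
\end{theorem}

One might expect an accelerating front to average the habitat, since the motility that drives it tends to infinity. That would give a constant at most $\frac43a^{3/4}$, which is below the lower bound in \eqref{cbounds}, by a factor that is unbounded as $\lambda/a\to\infty$. Linearization is no better: the variational problem without competition predicts $\sqrt2$ times the upper bound in \eqref{cbounds}. It thus overestimates $c_*$ by more than $41\%$, compared with less than $2\%$ for the constant of \cite{CHMT}.

\subsubsection*{The front and its wake}

When $\lambda>a$, the supremum in \eqref{alam} is attained at a positive eigenfunction $\varphi$. We set $\Gamma(s,\theta)=(\pi s)^{-1/2}e^{-(\theta-\unth)^2/4s}$ for $s>0$, and $\Gamma=0$ for $s\le0$.

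\begin{theorem}[\bf The absence of spatial sorting]\label{thm:shape}
Assume that $\lambda\ge7a$. There is a solution $N$ of \eqref{toads}, defined for all $t\in\R$, periodic in $x$ and independent of the initial condition, such that $e^{-\lambda t}N\to\varphi$ as $t\to-\infty$ and $\int_\Theta N\,d\theta\to1$ as $t\to+\infty$. There is also a function $\sigma(x)\sim(|x|/c_*)^{2/3}$ such that
\begin{equation}\label{profile}
\int_\Theta\theta\,\big|n(\sigma(X)+t,X+x,\theta)-N(t,x,\theta)\big|\,d\theta\to0\quad\text{as }|X|\to\infty,\ X\in\ell\Z,
\end{equation}
locally uniformly in $(t,x)$. The mean motility at $x_m(t)$ stays bounded as $t\to\infty$, for each $m\in(0,1)$. Behind the front,
\begin{equation}\label{wake}
\lim_{t\to\infty}\frac1{t^{3/2}}\int_{\R\times\Theta}\Big|n(t,x,\theta)-\Gamma\big(t-(|x|/c_*)^{2/3},\theta\big)\Big|\,dx\,d\theta=0 .
\end{equation}
\end{theorem}

The usual gradient of motility is therefore reversed: the typical trait is of order one at the front and of order $\sqrt t$ in the core. The ancestors of the individuals at the front mutated to traits of order $t$, traveled far into empty territory, mutated back, and then multiplied in place. Some assumption on $\lambda/a$ is needed for this, as the next result shows.

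\begin{prop}[\bf Sorting in weakly heterogeneous habitats]\label{prop:weak}
Assume that $\lambda\le2a$ and fix $m\in(0,1)$. Let $t_X$ be the first time at which $\rho\ge m$ somewhere in $[X,\infty)$. Then $t_X\le X^{2/3}/\sqrt a$ for large $X$, and there is $c>0$ such that
\[
\lim_{X\to\infty}\ \sup_{x\ge X}\int_{\theta\le ct_X}n(t_X,x,\theta)\,d\theta=0 .
\]
\end{prop}

We do not locate the transition between the two regimes, and we do not obtain the sharp rate when $\lambda<7a$. The numbers $2$ and $7$ are not optimal.

The main difficulty is that $c_*$ depends on the competition suffered behind the front, along one particular trajectory. It is not enough to know that $\rho$ is close to $1$ at most points of the wake. We first obtain \eqref{profile} without knowing where the front is. We then use it as the boundary data in an entropy inequality, which bounds the integral of $(1-\rho)^2$ over the whole wake by $o(t^{3/2})$. In one dimension this is exactly what is needed to control every trajectory. The result is a free boundary problem, whose solution we identify by a scaling argument.

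Several ingredients are borrowed. The Hamilton--Jacobi approach is that of \cite{Freidlin,ES}, and the explicit geodesics come from \cite{BCMetal,BHR}. A variational problem with a penalty behind the front was introduced in \cite{CHMT}. Trajectories that lose mass at high traits and regain it at low ones were used for the lower bound in \cite{BCHK}. Our upper bounds are weighted energy estimates in the manner of Agmon and Davies \cite{Davies}, and our lower bounds use logarithmic averages, as in \cite{Nash}. The entropy is Goh's \cite{Goh}, recently applied to critical competition systems in \cite{ShuXiao}.

Section \ref{sec:traj} defines $c_*$. Section \ref{sec:limit} describes the solution on the exponential scale, and Section \ref{sec:lineages} analyzes the trajectories that lead to the front. We find the profile in Section \ref{sec:shape} and finish the proofs of the theorems in Section \ref{sec:wake}. The auxiliary lemmas are proved in Section \ref{sec:aux}.

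Throughout, $z=(x,\theta)$, $V=r(1-\rho)$, $\kappa=\sqrt{\lambda-a}$, and $\cL=\theta\partial_x^2+\partial_\theta^2+r$ with the Neumann condition. We fix a periodic function $\chi\ge0$ with $\chi''=a-r$. The positive constants $c$ and $C$ may change from line to line. They never depend on the large parameter $R$.

\section{The optimal trajectories}\label{sec:traj}

The natural scales are $R$ for the time and the trait, and $R^{3/2}$ for the position. The rescaled variables lie in $\HH=\R\times[0,\infty)$. A \emph{trajectory} is an absolutely continuous curve $\gamma=(x,\theta)$ in $\HH$ with finite action $\int L\,dt$, where
\[
L=\tfrac14|\dot\gamma|^2,\qquad |\dot\gamma|^2=\frac{\dot x^2}{\theta}+\dot\theta^2,\qquad \frac00=0 .
\]
Note that $L=0$ almost everywhere on the set of times where $\theta=0$. Let $d$ be the associated distance. It induces the usual topology, its closed balls are compact, and the least action from $z'$ to $z$ in time $t$ is $d(z',z)^2/4t$. A shortest path meets $\{\theta=0\}$ only at its end-points, since otherwise replacing $\theta$ by $\max(\theta,\eta)$ near the contact, with $\eta$ small, would shorten it.

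Put $z_0=(0,0)$ and $z_1=(1,0)$. By \cite[Section 2]{BHR}, geodesics satisfy $\dot x=C\theta$, and $d(z_0,z)=\theta+Z^2$, where $Z^3+3\theta Z+3x=0$. In particular,
\begin{equation}\label{dist}
d((y,0),(x,0))=(3|x-y|)^{2/3},\qquad d((y,0),(x,\theta))\ge\max\Big\{\theta,\,2\big(\tfrac34|x-y|\big)^{2/3}\Big\}.
\end{equation}

The effective growth rate in empty territory is $g(\theta)=a$ for $\theta>0$ and $g(0)=\lambda$. Along any trajectory,
\begin{equation}\label{young}
g-L\le\lambda-\kappa|\dot\gamma|\quad\text{a.e.},
\end{equation}
and when $\theta>0$ equality holds only if $|\dot\gamma|=2\kappa$.

Suppose that the front reaches each point $x$ at the time $\tau|x|^{2/3}$, and that there is no growth behind it. The earliest time at which a lineage can then populate $z_1$ is
\begin{equation}\label{F}
F(\tau)=\frac1\lambda\inf_\gamma J_\tau(\gamma),\qquad
J_\tau(\gamma)=\int\Big(\lambda-g(\theta(t))\,\1_{\{t\le\tau|x(t)|^{2/3}\}}+L\Big)\,dt .
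\end{equation}
The infimum is over trajectories of any duration that start from $z_0$ at time $0$ and end at $z_1$. We set
\[
\tau_0=\frac{3^{2/3}\kappa}{\lambda},\qquad \tau_1=\frac{3^{2/3}}{\sqrt\lambda}.
\]

\begin{lemma}\label{lem:F}
Let $\lambda>a$. The function $F$ is continuous and non-increasing, $\tau_0\le F\le\tau_1$, and $\tau F(\tau)$ is strictly increasing. In particular, $F$ has a unique fixed point $\tau_*$.
\end{lemma}

\begin{proof}
It is clear that $F$ is non-increasing. The lower bound follows from \eqref{young}. For the upper bound, follow the shortest path at the speed $2\sqrt\lambda$, which takes the time $\tau_1/2$.

Write $J_\tau(\gamma)=A+B$, where $A$ is the action. As $B\ge\kappa^2|\{\theta>0\}|$, the Cauchy--Schwarz inequality gives $AB\ge\kappa^2d(z_0,z_1)^2/4$. For $k>1$ we have
\[
kJ_{k\tau}\big(\gamma(\cdot/k)\big)=A+k^2B=J_\tau(\gamma)+(k^2-1)B .
\]
Along a minimizing sequence for the left side, $A$ is bounded, so $B$ is bounded away from zero. Thus $kF(k\tau)>F(\tau)$. The two monotonicity properties imply continuity.
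\end{proof}

\section{The limit on the exponential scale}\label{sec:limit}

This section applies to every periodic habitat. The three lemmas are proved in Section \ref{sec:aux}. The first collects rough a priori bounds; we will not need a uniform bound on $\rho$.

\begin{lemma}\label{lem:apriori}
Fix $M\ge1$. The following hold with constants depending on $M$, for large $R$.
\begin{enumerate}
\item[(i)] $n(t,x,\theta)\le Ce^{Ct-M(|x|^{2/3}+\theta)}$.
\item[(ii)] For $t\le MR$, we have $n,\rho\le C\sqrt R$, and the average of $\rho(t,\cdot)$ over any interval of length at least $\sqrt R$ is at most $C$.
\item[(iii)] If $1\le t\le MR$, $\theta,\theta'\le MR$ and $|z-z'|\le MR^{0.6}$, then $n(t+R^{0.35},z')\ge e^{-CR^{0.9}}n(t,z)$.
\item[(iv)] If a solution satisfies $\rho\le M$ on $[t-\frac12,t]\times[x-1,x+1]$, and $n(t-\frac12,\cdot)\ge1/M$ on $[x-1,x+1]\times[\unth,\unth+1]$, then $n(t,x,\theta)\ge e^{-C(1+\theta^2)}$.
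\end{enumerate}
\end{lemma}

For $z\in\HH$, define
\[
U_R(t,z)=\frac1R\log n\big(Rt,R^{3/2}x,\max(R\theta,\unth)\big),\qquad \rho_R(t,x)=\rho(Rt,R^{3/2}x).
\]
All limits below are taken along a sequence $R\to\infty$.

\begin{lemma}\label{lem:lower}
Let $(s_R,z_R')\to(s,z')$ and $(t_R,z_R)\to(t,z)$, with $s<t$ and $Rs_R\ge1$. Put $D=\liminf\,[U_R(t_R,z_R)-U_R(s_R,z'_R)]$.
\begin{enumerate}
\item[(i)] We always have $D\ge-d(z',z)^2/4(t-s)$.
\item[(ii)] If the affine trajectory $(x(\cdot),\theta(\cdot))$ from $(s,z')$ to $(t,z)$ lies in $\{\theta>0\}$, and $\rho_R\le m<1$ in a fixed neighborhood of the graph of $x(\cdot)$, then $D\ge\int_s^t(a(1-m)-L)$.
\item[(iii)] If $z=z'=(x,0)$ and $\rho_R\to0$ uniformly near $[s,t]\times\{x\}$, then $D\ge\lambda(t-s)$.
\end{enumerate}
\end{lemma}

We call an open set $\cW\subset(0,\infty)\times\R$ \emph{saturated} if
\begin{equation}\label{sat}
\int_K(1-\rho_R)^2\,dx\,dt=o(1/R)\quad\text{for every compact }K\subset\cW .
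\end{equation}
Until Section \ref{sec:wake} we only use $\cW=\emptyset$. Define an upper semicontinuous function $g_\cW$ by $g_\cW(t,x,0)=\lambda$ and $g_\cW(t,x,\theta)=a\1_{\{(t,x)\notin\cW\}}$ for $\theta>0$. Let $g^\eps(t,z)$ be its maximum over the points $(t',z')$ with $|t'-t|\le\eps$ and $d(z,z')\le\eps$.

\begin{lemma}\label{lem:upper}
Let $\cW$ be saturated and $\eps\in(0,1)$. There is $h_\eps\in(0,\eps)$ such that, if $0<h\le\min(h_\eps,t)$ and $(t_R,z_R)\to(t,z)$, then
\[
U_R(t_R,z_R)\le\sup_{z'}\Big\{U_R(t-h,z')-\frac{d(z,z')^2}{4(1+\eps)^3h}\Big\}+hg^\eps(t,z)+o(1).
\]
\end{lemma}

\begin{prop}\label{prop:limit}
Every sequence $R\to\infty$ has a subsequence along which $U_R$ converges, locally uniformly in $(0,\infty)\times\HH$, to a continuous function $U\le0$. Put $U(0,z_0)=0$ and
\[
S(x)=\inf\{t>0:\max_\theta U(t,x,\theta)=0\}.
\]
Every trajectory on $[s,t]$, with $s>0$ or $(s,\gamma(s))=(0,z_0)$, satisfies
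\begin{equation}\label{low}
U(t,\gamma(t))\ge U(s,\gamma(s))+\int_s^t\big(g\,\1_{\{t'<S(x(t'))\}}-L\big)\,dt' .
\end{equation}
If $\cW$ is saturated, then for every $(t,z)$ with $t>0$ there is a trajectory from $(0,z_0)$ to $(t,z)$ such that
\begin{equation}\label{up}
U(s_2,\gamma(s_2))\le U(s_1,\gamma(s_1))+\int_{s_1}^{s_2}(g_\cW-L)\quad\text{for all }0\le s_1<s_2\le t .
\end{equation}
\end{prop}

We call such a trajectory a \emph{lineage} of $(t,z)$. Lineages of points in a compact set have bounded action, and their uniform limits are again lineages.

\begin{proof}
By Lemma \ref{lem:apriori}, $U_R\le o(1)$. Lemma \ref{lem:lower}(i), started at the time $1/R$, gives the lower bound $-d(z_0,z)^2/4t-o(1)$. Take two sequences of points $p_R,p_R'\to(t,z)$. Apply Lemma \ref{lem:upper} at $p_R$, and let $z_R'$ be a near maximizer. The two bounds just noted imply $d(z,z'_R)^2\le Ch$. Applying Lemma \ref{lem:lower}(i) between $(t-h,z_R')$ and $p_R'$, we find
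\[
\limsup\,[U_R(p_R)-U_R(p'_R)]\le C\eps+\lambda h .
\]
Since $\eps$ and $h$ are arbitrarily small, the Arzel\`a--Ascoli argument gives the convergence.

By Lemma \ref{lem:lower}(i), $U$ is non-decreasing in time. By Lemma \ref{lem:apriori}(i), the maximum in the definition of $S$ is attained, the set $\{0<t<S(x)\}$ is open, and $\rho_R$ is exponentially small on its compact subsets.

Let $\gamma$ be a trajectory and $f(t)=U(t,\gamma(t))$. The function $f+\int L$ is non-decreasing, by Lemma \ref{lem:lower}(i). Thus, for \eqref{low}, it suffices to show that $f'\ge g-L$ at almost every time with $t<S(x(t))$. Where $\theta(t)>0$, this follows from Lemma \ref{lem:lower}(ii). At almost every time with $\theta(t)=0$, we have $L=0$ and $d(\gamma(t),\gamma(t+h))=o(h)$. Using Lemma \ref{lem:lower}(iii) for a time $(1-\eta)h$ and Lemma \ref{lem:lower}(i) for a time $\eta h$ gives $f'\ge(1-\eta)\lambda$, for any $\eta>0$.

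For \eqref{up}, pass to the limit in Lemma \ref{lem:upper} and iterate backward in time with the step $h=t/k$. The last point is $z_0$, because the initial condition has compact support. Join consecutive maximizers by shortest paths. The resulting trajectories have action at most $8(\lambda t-U(t,z))$, so a subsequence converges uniformly as $\eps,h\to0$. The action is lower semicontinuous, $g_\cW$ is upper semicontinuous and $U$ is continuous, and \eqref{up} follows.
\end{proof}

\section{The lineages of the front}\label{sec:lineages}

Let $U$ be any limit given by Proposition \ref{prop:limit}. We begin with the weakly heterogeneous case.

\subsubsection*{Proof of Proposition \ref{prop:weak}}

Take $R=X^{2/3}$. When $\lambda\le2a$, we have $g-L\le2a-\sqrt a\,|\dot\gamma|$, so that $U(t,z)\le2at-\sqrt a\,d(z_0,z)$. By \eqref{dist}, $S(x)\ge(3|x|/4)^{2/3}/\sqrt a$. Also, since $3^{2/3}>2$, there is $c>0$ such that
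\begin{equation}\label{noslow}
U(t,x,\theta)<0\quad\text{for }t\le1/\sqrt a,\ x\ge1,\ \theta\le c .
\end{equation}
Consider the trajectory $x=bt^{3/2}$, $\theta=2^{1/3}\sqrt a\,t$, with $b$ slightly larger than $\frac43a^{3/4}$. It lies in $\{t<S(x)\}$ and has $L<1.2a$. It reaches some $x'>1$ at a time $t'<0.826/\sqrt a$. Letting it rest there, we see from \eqref{low} that $S(x')\le1.2t'<0.992/\sqrt a$. By \eqref{noslow}, $U(0.992/\sqrt a,x',\theta)=0$ for some $\theta>0$. If $t_X>R/\sqrt a$ along the sequence, Lemma \ref{lem:lower}(ii) would give $U(1/\sqrt a,x',\theta)>0$, which is impossible. Hence $t_X\le R/\sqrt a$. The last claim follows from \eqref{noslow} and Lemma \ref{lem:apriori}(i). \hfill$\Box$

\subsubsection*{The strongly heterogeneous case}

From now on $\lambda\ge7a$. Start from $(s,y,0)$, follow the shortest path to $(x,0)$ at the speed $2\sqrt\lambda$, and rest there until the time $S(x)$, if that time has not yet passed. Since $U\le0$, inequality \eqref{low} gives
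\begin{equation}\label{leap}
U(s,y,0)\le\min\big\{0,\ \lambda\big(s-S(x)+\tau_1|x-y|^{2/3}\big)\big\}.
\end{equation}
On the other hand, \eqref{young} and \eqref{up} give
\begin{equation}\label{lin}
U(t,z)\le\lambda t-\kappa\,d(z_0,z).
\end{equation}

\begin{lemma}\label{lem:slow}
We have $U(t,x,\theta)\le-c\theta$ for $0<t\le S(x)$. Moreover, $S$ is continuous, $\tau_0|x|^{2/3}\le S(x)\le\tau_1|x|^{2/3}$, and $U(t,x,0)=0$ for $t\ge S(x)$.
\end{lemma}

\begin{proof}
Let $\theta>0$, and let $(s,y,0)$ be the last point of a lineage of $(t,z)$ on the boundary of $\HH$. Put $\Delta=t-s$, $D=d((y,0),z)$ and $\Delta_0=2^{1/3}D/\sqrt\lambda$. By \eqref{dist}, $\tau_1|x-y|^{2/3}\le\Delta_0$. Thus \eqref{up} and \eqref{leap} give
\[
U(t,z)\le-\lambda(\Delta-\Delta_0)_++a\Delta-\frac{D^2}{4\Delta}.
\]
The right side is concave in $\Delta$. Its maximum is at $\Delta_0$, because $a+2^{-8/3}\lambda<\lambda$. The maximal value is $(a-2^{-8/3}\lambda)\Delta_0\le-c\theta$, because $2^{8/3}<7$.

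By \eqref{leap} with $s=y=0$ and by \eqref{lin}, $0<S(x)\le\tau_1|x|^{2/3}$ for $x\ne0$, and $S(0)=0$. For $x\ne0$, the maximum of $U(S(x),x,\cdot)$ is zero, and we have just shown that it can only be attained at $\theta=0$. The other claims now follow from \eqref{leap}, \eqref{lin}, and the continuity and monotonicity of $U$.
\end{proof}

Next we show that the ancestors of the front settle at their final position well before the front arrives.

\begin{lemma}\label{lem:land}
If $0.92\tau_0\le t\le S(1)$, every lineage of $(t,z_1)$ stays at $z_1$ during $[0.92\tau_0,t]$. For every $x\neq0$,
\begin{equation}\label{rest}
U(t,x,0)=\lambda(t-S(x))\quad\text{for }0.92\tau_0|x|^{2/3}\le t\le S(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $s'$ be the first time at which the lineage has $x=0.95$, and let $z'=\gamma(s')$. Let $(s,y,0)$ be its last point on the boundary of $\HH$ up to the time $s'$, so that $y\le0.95$. If we continue from $z'$ to $z_1$ along a shortest path at the speed $2\kappa$, we arrive at the time $s''=s'+d(z',z_1)/2\kappa$. We claim that $s''<0.92\tau_0$.

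Put $\Delta=s''-s$. We use \eqref{up} on $[s,s']$, and \eqref{up} with \eqref{young} on $[s',t]$. Since $\kappa d(z',z_1)$ is the integral of $\kappa^2+L$ over the continuation, we obtain
\[
\lambda t-U(t,z_1)\ge\lambda s-U(s,y,0)+\kappa^2\Delta+\frac{(3(1-y))^{4/3}}{4\Delta}.
\]
The left side is at most $\lambda\tau_1$, by \eqref{low} for the trajectory used in \eqref{leap}. By \eqref{lin} and $U\le0$, we have $\lambda s-U(s,y,0)\ge\lambda\max(s,\tau_0|y|^{2/3})$. With $u=s/\tau_0$ and $v=(1-a/\lambda)\Delta/\tau_0$, this becomes
\begin{equation}\label{num}
\max(u,|y|^{2/3})+v+\frac{(1-y)^{4/3}}{4v}\le\frac{\tau_1}{\tau_0}\le\sqrt{7/6}<1.081 .
\end{equation}
In particular, $|y|^{2/3}+(1-y)^{2/3}<1.081$. This concave expression exceeds $1.1$ on $[0.05,0.95]$, so $y<0.05$. Hence $z'$ is an interior point, and \eqref{num} gives $u+v+0.233/v\le1.081$. It follows that $v<0.79$, and
\[
\frac{s''}{\tau_0}\le u+\frac76v\le1.081-\frac{0.233}{v}+\frac v6<0.92 .
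\]

The shortest path from $z'$ to $z_1$ may be taken in $\{x\ge0.95\}$, where $S>0.96\tau_0$. So the continuation, followed by a rest at $z_1$, stays ahead of the front, and \eqref{low} gives
\[
U(t,z_1)\ge U(s',z')+\lambda(t-s')-\kappa\,d(z',z_1).
\]
Comparing with \eqref{up}, we see that the lineage is a shortest path on $[s',t]$, along which \eqref{young} is an equality. It therefore moves at the speed $2\kappa$ until it reaches $z_1$ at the time $s''$, and then stays there.

Taking $t=S(1)$ and using \eqref{low} and \eqref{up} gives \eqref{rest} for $x=1$. The general case follows by rescaling $R$ and reflecting $x$.
\end{proof}

\section{The shape of the front}\label{sec:shape}

We now pass from the exponential scale to the scale of one period. Our goal is the following.

\begin{prop}\label{prop:shape}
There is a periodic entire solution $N$ of \eqref{toads}, independent of the initial condition, such that
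\begin{equation}\label{Nasym}
|N-e^{\lambda t}\varphi|\le Ce^{3\lambda t/2-\kappa\theta/4}\quad\text{for }t\le0 .
\end{equation}
There is a smooth function $\sigma\ge1$, with $\sigma',\sigma''\to0$ at infinity, such that \eqref{profile} holds, together with locally uniform convergence in $(t,x,\theta)$. Moreover:
\begin{enumerate}
\item[(i)] $\rho(t_j,x_j)\to0$ whenever $|x_j|\to\infty$ and $t_j-\sigma(x_j)\to-\infty$;
\item[(ii)] if $U_R\to U$, then $\sigma(R^{3/2}x)/R\to S(x)$ locally uniformly.
\end{enumerate}
\end{prop}

By reflection, it is enough to treat $x\to+\infty$. Take any sequence $X\to\infty$ in $\ell\Z$, put $R=X^{2/3}$, and pass to a subsequence along which $U_R\to U$. Constants may depend on this subsequence.

\subsubsection*{A Harnack inequality over long distances}

Individuals far ahead of the front have very mobile ancestors. For this reason the density there varies only on the scale $\sqrt R$, even at small traits.

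\begin{lemma}\label{lem:harnack}
There are $\delta_1,C_H>0$ such that, for large $R$,
\[
n(t,x+h,\theta)\le C_H\,n(t+1,x,\theta)
\]
whenever $0.9\tau_0R\le t\le0.94\tau_0R$, $|x-X|\le0.02X$, $\theta\le\delta_1R$, $h\in\ell\Z$ and $|h|\le\sqrt R$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:apriori}(i) and \ref{lem:slow}, $r\rho\le1/R$ for $|x-X|\le0.04X$ and $t\le0.95\tau_0R$. Consider
\[
w=n(t,x+h,\theta)-C_1e^{t/R}n(t+1,x,\theta)
\]
in the region $|x-X|\le0.03X$, $\theta\le\delta_1R$, $1\le t\le0.94\tau_0R$. Since $r$ is periodic, $w_t\le\cL w$. Near $\theta=\delta_1R$, the equation is uniformly parabolic in the variables $(x/\sqrt R,\theta)$. The parabolic Harnack inequality thus gives $w\le0$ on $\{\theta=\delta_1R\}$, for a suitable $C_1=C_1(\delta_1)$. The function
\[
B=R\,e^{(1+\max r)t}\,\frac{\cosh((x-X)/\sqrt{\delta_1R})}{\cosh(0.03X/\sqrt{\delta_1R})}
\]
is a super-solution. It dominates $w$ on the lateral sides by Lemma \ref{lem:apriori}(ii), and at $t=1$ by Lemma \ref{lem:apriori}(i) with $M$ large. Hence $w\le B$.

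In the region of the statement, $B\le\exp\{(C-0.01\delta_1^{-1/2})R\}$ and $n(t+1,\cdot)\ge e^{-CR}$, with $C$ independent of $\delta_1\le1$. For $\delta_1$ small, this gives $B\le n(t+1,\cdot)$ there, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:near}
There is $\delta_0\in(0,\min(\delta_1,0.01))$ such that
\[
U(t,x,\theta)\le\lambda(t-S(1))+C|x-1|-\kappa\theta/2
\]
for $0.93\tau_0\le t\le S(1)+\delta_0$, $|x-1|\le\delta_0$ and $\theta\le\delta_0$.
\end{lemma}

\begin{proof}
Iterating Lemma \ref{lem:harnack} gives $U(t,x+h,0)\le U(t+|h|,x,0)+C|h|$ for $t=0.93\tau_0$, $x$ near $1$ and $h$ small. By \eqref{rest}, $S$ is Lipschitz near $1$.

It suffices to prove the inequality, with a fixed $C$, far enough along any sequence $(t_j,x_j,\theta_j)\to(t,z_1)$ with $0.93\tau_0\le t\le S(1)$. By Lemma \ref{lem:land}, the lineages of these points converge to $z_1$ uniformly on $[0.92\tau_0,t_j]$. For large $j$ they must meet $\{\theta=0\}$ during this interval. Otherwise \eqref{up} would bound the growth rate of $U(\cdot,z_1)$ on $[0.92\tau_0,t]$ by $a$, contrary to \eqref{rest}. Let $(y,0)$ be a point of contact, and $D$ its distance to $(x_j,\theta_j)$. By \eqref{young}, \eqref{up} and \eqref{leap} with $x=y$,
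\[
U(t_j,x_j,\theta_j)\le\lambda(t_j-S(y))-\kappa D\le\lambda(t_j-S(1))+C|x_j-1|+C|x_j-y|-\kappa D .
\]
We conclude since $D\ge\theta_j$ and $|x_j-y|\le CD^{3/2}=o(D)$.
\end{proof}

\subsubsection*{Super-solutions and a Liouville theorem}

Set $t_0=0.93\tau_0R$, $T=S(1)R$ and $I=[t_0,T+\delta_0R]$. We work in the box
\[
Q=\{|x-X|<\delta_0X/2,\ \unth\le\theta<\delta R\},
\]
with the weights
\[
\Lambda_j=\cosh\frac{jK(x-X)}{\sqrt R},\qquad \Psi_j=\Lambda_je^{-\kappa\theta/4},\qquad j\in\{0,1,2,4\}.
\]
We choose $K$ large first, and then $\delta\le\delta_0$ with $16K^2\delta\le\kappa^2/4$. The next two lemmas are proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:barrier}
There are periodic functions $\psi$ and $\psi_\mu$, for $\mu>\lambda$, each bounded above and below by multiples of $e^{-\kappa\theta/4}$ and with a non-positive $\theta$-derivative at $\unth$, and there is $\theta_1>\unth$, such that for large $R$ and $\theta\le\delta R$,
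\[
\cL(\Lambda_j\psi)\le(\lambda-\kappa^2/2)\Lambda_j\psi\quad\text{if }\theta\ge\theta_1,\qquad\quad \cL(\Lambda_j\psi_\mu)\le\mu\Lambda_j\psi_\mu .
\]
For $j=0$, the restriction $\theta\le\delta R$ is not needed.
\end{lemma}

We use this in the following form. Suppose that $w$ satisfies the Neumann condition on a sub-interval of $I$. Suppose also that $Be^{\mu t}\Psi_j$ is an upper bound for $w_t-\cL w$ in $Q$, and for $w$ at the initial time and on the top and lateral sides of $Q$. Then
\begin{equation}\label{compare}
w\le C_\mu Be^{\mu t}\Psi_j\ \text{ if }\mu>\lambda,\qquad\quad w\le e^{o(R)}Be^{\lambda t}\Psi_j\ \text{ if }\mu=\lambda .
\end{equation}

\begin{lemma}\label{lem:liouville}
Let $\lambda'=\lambda-\kappa^2/4$, and let $v\ge0$ solve $v_t=\cL v$ on $\R\times\R\times\Theta$. Assume that $v\le Ce^{\lambda't-\kappa\theta/4}$ for $t\le0$, and that $v(t,x+h,\theta)\le Cv(t+1,x,\theta)$ for all $h\in\ell\Z$. Then $v$ is a multiple of $e^{\lambda t}\varphi$.
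\end{lemma}

\subsubsection*{Proof of Proposition \ref{prop:shape}}

Let $v$ solve $v_t=\cL v$ for $t>t_0$ in the strip $\{\theta<\delta R\}$, with $v=n$ at $t=t_0$ and at $\theta=\delta R$. Then $n\le v\le e^{CR}$ on $I$, with $C$ independent of $K$ and $\delta$. On the lateral sides of $Q$ we have $\Psi_1\ge\frac12e^{(K\delta_0/2-\kappa)R}$. For $K$ large, these sides therefore play no role in the comparisons below.

\medskip\noindent\emph{Step 1: rough bounds.} By Lemma \ref{lem:near}, for $K$ large and $t\in I$,
\begin{equation}\label{top}
v=n\le e^{-\kappa\delta R/5}e^{\lambda(t-T)}\Psi_1\quad\text{for }\theta=\delta R,\ |x-X|\le\delta_0X .
\end{equation}
The same lemma at the time $t_0$, together with \eqref{compare}, gives
\begin{equation}\label{rough}
v\le e^{o(R)}e^{\lambda(t-T)}\Psi_1\quad\text{in }I\times Q .
\end{equation}
Next, $v(t,x+h,\theta)-C_Hv(t+1,x,\theta)$ is non-positive at $t_0$, by Lemma \ref{lem:harnack} and because $n\le v$. By \eqref{top} and \eqref{compare}, it is at most $e^{-\kappa\delta R/6}e^{\lambda(t-T)}\Psi_1$ in $Q$. In particular,
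\begin{equation}\label{Hv}
v(t,x+h,\theta)\le C_Hv(t+1,x,\theta)+e^{-cR}\quad\text{if }t=T+o(R),\ x=X+o(X),
\end{equation}
for $h\in\ell\Z$ with $|h|\le\sqrt R$.

\medskip\noindent\emph{Step 2: sharp bounds on $v$.} Let $M(t)=v(t,X,\unth)$. The principal eigenvalue of $\cL$ in a large fixed box, with Dirichlet conditions except at $\unth$, exceeds $\lambda'$. With the Harnack inequality, this gives
\begin{equation}\label{grow}
M(t+s)\ge ce^{\lambda's}M(t)\quad\text{for }s\ge1,\ t\ge t_0+1 .
\end{equation}
Put $E(s)=e^{\lambda's}$ for $s\le0$ and $E(s)=e^{2\lambda s}$ for $s\ge0$. Let $T'$ be the largest number such that $M(t)\le E(t-T')$ on $I$, and let $t_*\in I$ be a time of equality. From \eqref{rough} and $M(T)\ge e^{-o(R)}$, we see that both $T'$ and $t_*$ are $T+o(R)$. We claim that, in $I\times Q$,
\begin{equation}\label{sharp}
v\le Ce^{\lambda'(t-T')}\Psi_2\ \text{ for }t\le T',\qquad\quad v\le Ce^{3\lambda(t-T')/2}\Psi_2\ \text{ for }t\ge T' .
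\end{equation}

First let $\theta\le\theta_1$ and $t\le T'$. In view of \eqref{rough}, the claim can only fail along points with $t=T+o(R)$ and $x=X+o(X)$. At such points, $k\le2|x-X|/\sqrt R+1$ applications of \eqref{Hv} bring us to within one period of $X$. One more use of the Harnack inequality gives
\[
v(t,x,\theta)\le CC_H^k\big(M(t+k+1)+ke^{-cR}\big)\le C\big(C_He^{2\lambda}\big)^ke^{\lambda'(t-T')}.
\]
This is the desired bound if $K\ge\log C_H+2\lambda$. It extends to $\theta\ge\theta_1$ by comparison with $Ce^{\lambda'(t-T')}\Lambda_2\psi$, using \eqref{top} on the top side and \eqref{rough} at $t_0$. The bound for $t\ge T'$ then follows from \eqref{compare}.

As $3\lambda/2<2\lambda$, the bound \eqref{sharp} forces $t_*\le T'+C$. Now \eqref{grow} shows that
\begin{equation}\label{nonzero}
M(T'+C)\ge c .
\end{equation}

\medskip\noindent\emph{Step 3: the effect of competition.} Let $\rho_1=\int_{\theta>\delta R}n\,d\theta$. By Lemmas \ref{lem:apriori}(i) and \ref{lem:slow} and the continuity of $U$, there is $c>0$ such that
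\begin{equation}\label{fast}
\int_{\theta>\delta R}\theta\,n\,d\theta\le e^{-cR}\quad\text{for }|x-X|\le cX,\ t\le T+cR .
\end{equation}
For $|x-X|\ge cX$ we have $\rho_1\le C\sqrt R$, while $\Psi_1/\Psi_2$ is exponentially small. We use \eqref{rough} to bound $\rho_1v$, and \eqref{sharp} with $2\lambda'\ge3\lambda/2$ to bound $(\rho-\rho_1)v$. For $t_0\le t\le T'$, this gives
\[
(\partial_t-\cL)(v-n)=r\rho n\le Ce^{3\lambda(t-T')/2}\Psi_4+e^{-cR}e^{\lambda(t-T)}\Psi_2\quad\text{in }Q .
\]
The difference $v-n$ vanishes at $t_0$ and on the top side. By \eqref{compare}, with a smaller $c$,
\begin{equation}\label{error}
0\le v-n\le Ce^{3\lambda(t-T')/2}\Psi_4+e^{-cR}e^{\lambda(t-T)}\Psi_2 .
\end{equation}

\medskip\noindent\emph{Step 4: the limit.} Translate $n$ and $v$ by $(T',X)$. By \eqref{sharp}, \eqref{fast} and parabolic regularity, a subsequence converges locally uniformly to a pair $(n_\infty,v_\infty)$. The convergence of $n$ also holds in $L^1(\theta\,d\theta)$, locally uniformly in $(t,x)$, so $n_\infty$ solves \eqref{toads}. By \eqref{Hv}, \eqref{sharp}, \eqref{nonzero} and Lemma \ref{lem:liouville}, $v_\infty=be^{\lambda t}\varphi$ with $b>0$. By \eqref{error}, the time translate $N=n_\infty(\cdot-\lambda^{-1}\log b)$ satisfies \eqref{Nasym}.

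Only one such solution exists. Given two of them, let $D(t)=\sup|N_1-N_2|/\psi_\mu$, with $\mu=5\lambda/4$. For $t\le0$, the nonlinear terms differ by at most $Ce^{\lambda t}D(t)\psi_\mu$. Gronwall's lemma gives $D(t)\le Ce^{\mu(t-s)}D(s)$ for $s<t\le0$. This tends to zero as $s\to-\infty$, by \eqref{Nasym}. Hence $N$ is independent of all choices, and it is periodic, since its translates by $\ell$ are solutions of the same kind.

Let $P=\int_\Theta N\,d\theta$. The first time $t_m$ at which $P(\cdot,0)$ reaches the level $m$ is monotone in $m$. Fix a small $m>0$ at which it is continuous. For large $X\in\ell\Z$, define $\sigma(X)$ as the first time at which $\rho(\cdot,X)$ reaches $m$, minus $t_m$. For bounded $x$ we have
\[
\rho(t,X+x)\le Ce^{\lambda'(t-T')}+o(1)\quad\text{for all }t\le T',
\]
by \eqref{sharp}, \eqref{fast} and the smallness of $\rho$ before $t_0$. Therefore both $\sigma(X)$ and $\sigma(X+\ell)$ are equal to $T'-\lambda^{-1}\log b+o(1)$.

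The initial sequence was arbitrary, so \eqref{profile} and (i) follow, and $\sigma(X+\ell)-\sigma(X)\to0$. We can thus interpolate $\sigma$ smoothly with $\sigma',\sigma''\to0$. Finally, $\sigma(X)/R\to S(1)$ whenever $U_R\to U$. By rescaling, this gives (ii) away from $x=0$. It also shows that $\sigma$ is comparable to $1+|x|^{2/3}$, which gives (ii) near $x=0$. \hfill$\Box$

\section{The wake and the spreading rate}\label{sec:wake}

Let $p$ be a positive solution of $p_t=p_{\theta\theta}$ with the Neumann condition and $\int_\Theta p\,d\theta=1$. It may depend on $x$ as a parameter. Define
\[
H=n-p-p\log(n/p)\ge(\sqrt n-\sqrt p)^2 .
\]
A direct computation gives
\[
H_t-H_{\theta\theta}=\theta\Big(1-\frac pn\Big)n_{xx}+(n-p)V-p\Big(\partial_\theta\log\frac np\Big)^2 .
\]
Note that $\int_\Theta(n-p)V\,d\theta=-r(1-\rho)^2$. Let $\zeta(t,x)\ge0$ be the square of a smooth function with compact support in $x$. Integrating by parts and completing the square, we have $-\int\zeta p\,n_{xx}/n\,dx\le\int|\partial_x\sqrt{\zeta p}|^2dx$. Hence
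\begin{equation}\label{entropy}
\frac{d}{dt}\iint\zeta H+\int\zeta r(1-\rho)^2\,dx\le\iint\Big(\zeta_tH+\theta\zeta_{xx}n+\theta\big|\partial_x\sqrt{\zeta p}\big|^2\Big).
\end{equation}
Our functions $p$ will have exponential tails in $\theta$. By Lemma \ref{lem:apriori}(i) and (iv), so does $H$, which justifies the integration in $\theta$. The same computation applies to $N$ on $\T$ with $\zeta=1$.

\begin{lemma}\label{lem:cell}
We have $P=\int_\Theta N\,d\theta\to1$ uniformly as $t\to+\infty$. For each $\eps>0$ there are $A\ge0$, $s_0\ge1$ and a probability density $p_0$ on $\Theta$ with an exponential tail, such that the Neumann heat flow $p(s)=e^{(s+s_0)\partial_\theta^2}p_0$ satisfies
\[
\Big|\frac{N(A+s,x,\theta)}{p(s,\theta)}-1\Big|\le\eps\quad\text{for }0\le s\le1 .
\]
\end{lemma}

This lemma is proved in Section \ref{sec:aux}. We now attach a copy of $p$ to each point of the front. Let $\zeta_0$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. In \eqref{entropy} we take
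\[
p=p(s,\theta),\qquad \zeta=\zeta_0(s)^2,\qquad s=t-\sigma(x)-A .
\]

\begin{prop}\label{prop:wake}
With this choice, and with $C$ independent of $\eps\in(0,1/2)$,
\[
\limsup_{t\to\infty}\frac1{t^{3/2}}\Big(\iint\zeta H(t)\,dx\,d\theta+\int_0^t\!\!\int\zeta(1-\rho)^2\,dx\,dt'\Big)\le C\eps .
\]
Consequently, for every limit $U$, the set $\cW=\{t>S(x)\}$ is saturated.
\end{prop}

\begin{proof}
Since $\sigma\ge1$, we have $\zeta=0$ for $t\le1$. We integrate \eqref{entropy} in time at fixed $x$. Only the points with $\sigma(x)\le t$ contribute, and they form a set of length $O(t^{3/2})$. It is enough to show that each large $x$ contributes at most $C\eps+o(1)$.

The first two terms on the right of \eqref{entropy} are supported in $\{0\le s\le1\}$. There, by Proposition \ref{prop:shape} and Lemma \ref{lem:apriori}(iv), $\int H\,d\theta$ converges as $|x|\to\infty$ to the same expression with $N$ in place of $n$. That is at most $C\eps$ by Lemma \ref{lem:cell}. Also, $\int\theta n\,d\theta$ is bounded there, and $\zeta_{xx}=O(\sigma'^2+|\sigma''|)=o(1)$.

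The last term contributes at most
\[
\sigma'(x)^2\int_0^\infty\!\!\int_\Theta\theta\,\big|\partial_s(\zeta_0\sqrt p)\big|^2\,d\theta\,ds .
\]
The explicit heat kernel and the Cauchy--Schwarz inequality give $\int\theta p_s^2/p\,d\theta\le C_\eps(1+s)^{-3/2}$. So the double integral is finite, and this term is $o(1)$ as well.

By Proposition \ref{prop:shape}(ii), $\zeta=1$ on any fixed compact subset of $\cW$, after rescaling, when $R$ is large. An integral of size $o(R^{3/2})$ in the original variables is $o(1/R)$ in the rescaled ones. Letting $\eps\to0$ gives \eqref{sat}.
\end{proof}

\subsubsection*{Proof of Theorems \ref{thm:rate} and \ref{thm:shape}}

Let $\underline\tau$ and $\overline\tau$ be the lower and upper limits of $\sigma(x)/|x|^{2/3}$ as $|x|\to\infty$. For every limit $U$,
\[
\underline\tau|x|^{2/3}\le S(x)\le\overline\tau|x|^{2/3}.
\]
Each of $\underline\tau$ and $\overline\tau$ is equal to $S(1)$ for some limit $U$, possibly after reflecting $x$.

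Let $\gamma$ be a lineage of $(S(1),z_1)$ for $\cW=\{t>S(x)\}$, and put $f(t)=U(t,\gamma(t))$. By \eqref{low} and \eqref{up}, $f$ is absolutely continuous and $f'\le g_\cW-L$. On the set of times where $\theta=0$ and $t>S(x)$, we have $f=0$ by Lemma \ref{lem:slow}, and so $f'=L=0$ almost everywhere there. Thus $f'\le g\1_{\{t\le S(x)\}}-L$. Since $f$ vanishes at both ends,
\begin{equation}\label{free}
\lambda S(1)\ge\int_0^{S(1)}\big(\lambda-g\1_{\{t\le S(x)\}}+L\big)\,dt\ge\lambda F(\overline\tau).
\end{equation}

Conversely, let $\gamma$ be any trajectory from $z_0$ to $z_1$, of duration $t$, and let $\tau<\underline\tau$. By \eqref{leap} and \eqref{low},
\[
\lambda S(1)\le\lambda t-U(t,z_1)\le J_\tau(\gamma).
\]
As $F$ is continuous, $S(1)\le F(\underline\tau)$.

We have shown that $F(\overline\tau)\le\underline\tau$ and $\overline\tau\le F(\underline\tau)$. Therefore
\[
\overline\tau F(\overline\tau)\le\overline\tau\,\underline\tau\le\underline\tau F(\underline\tau).
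\]
By Lemma \ref{lem:F}, this forces $\underline\tau=\overline\tau=\tau_*$. Hence $\sigma(x)\sim\tau_*|x|^{2/3}$, and $S(x)=\tau_*|x|^{2/3}$ for every limit $U$.

Fix $m\in(0,1)$, and choose $A$ such that $P(A,\cdot)>m$. For large $t$, let $x'$ be the largest point with $\sigma(x')=t-A$. By \eqref{profile}, $\rho(t,x')>m$. Thus $x_m(t)\ge x'$, and $\sigma(x_m(t))\ge t-A$. Proposition \ref{prop:shape}(i) gives $\sigma(x_m(t))\le t+C$. So $t-\sigma(x_m(t))$ is bounded. It follows that $x_m(t)\sim c_*t^{3/2}$ and, by \eqref{profile}, that the mean motility at $x_m(t)$ is bounded.

The bounds \eqref{cbounds} say that $\tau_0<\tau_*<\tau_1$. The trajectory used for the upper bound in Lemma \ref{lem:F} ends at the time $\tau_1/2<\tau_0$. It is therefore ahead of the front near its end, and $F(\tau_*)<\tau_1$. Suppose next that $\tau_*=\tau_0$. By \eqref{free} and \eqref{young}, the lineage is then a shortest path, its speed is at most $2\kappa$, and $t\le\tau_*|x(t)|^{2/3}$ for almost every $t$. But $\theta\le2\kappa t$ and $\dot x=O(\theta)$ give $x(t)=O(t^2)$, a contradiction for small $t$.

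It remains to prove \eqref{wake}. Fix $\eta>0$. The mass in $\{|x|\ge(c_*+\eta)t^{3/2}\}$ is exponentially small, by Proposition \ref{prop:limit} with $R=t$ and Lemma \ref{lem:apriori}(i). The set where $|x|/t^{3/2}$ is within $\eta$ of $c_*$ contributes at most $C\eta t^{3/2}$, by Lemma \ref{lem:apriori}(ii). On the remaining set, $\zeta=1$ for large $t$. Proposition \ref{prop:wake} and the Cauchy--Schwarz inequality bound the $L^1$ norm of $n-p$ on it by $C\sqrt\eps\,t^{3/2}$. Finally, $p(t-\sigma(x)-A,\cdot)-\Gamma(t-\tau_*|x|^{2/3},\cdot)$ tends to zero in $L^1(\Theta)$, uniformly on this set. We let $\eps,\eta\to0$. \hfill$\Box$

\section{Proofs of the auxiliary lemmas}\label{sec:aux}

We use the diffusion generated by $\theta\partial_x^2+\partial_\theta^2$, whose kernel we denote by $G_s(z,z')$. Its trait $\vartheta$ is a reflected Brownian motion. Given $\vartheta$, its position is a Brownian motion with variance $2I_s$, where $I_s=\int_0^s\vartheta\ge\unth s$.

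We also use that $\lambda$ is unchanged if the supremum in \eqref{alam} is taken over compactly supported functions on $\R\times\Theta$. One inequality follows by cutting off a periodic function, and the other by passing from $f$ to $(\sum_kf^2(x+k\ell,\theta))^{1/2}$.

\subsection{The a priori bounds: the proof of Lemma \ref{lem:apriori}}

Let $\omega=(1+x^2+\theta^3)^{1/3}$. The functions $\theta\omega_x^2$, $\omega_\theta$, $\theta\omega_{xx}$ and $\omega_{\theta\theta}$ are bounded, and $\omega_\theta\ge0$. Thus $Ce^{Ct-2M\omega}$ is a super-solution of $n_t=\cL n$, and (i) follows. In particular, for $t\le MR$,
\begin{equation}\label{moments}
\int_\Theta\theta n\,d\theta\le CR\rho+C,\qquad \int_\Theta e^{\theta/R}n\,d\theta\le C\rho+C .
\end{equation}

Let $\phi$ be the probability density proportional to $1/\cosh((x-x_0)/\sqrt R)$, so that $|\phi''|\le\phi/R$. By \eqref{moments} and Jensen's inequality, $u=\int\phi\rho\,dx$ satisfies $u'\le Cu+C-cu^2$. Hence $u\le C$, which bounds the averages in (ii). Next, use $y^2/4I_1\ge|y|/\sqrt R-I_1/R$ and condition on the end-point of $\vartheta$. This gives
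\[
G_1(z,z')\le C\exp\Big\{-\frac{|x-x'|}{\sqrt R}+\frac{\theta'}R-|\theta-\theta'|\Big\}.
\]
As $n(t)\le CG_1n(t-1)$, the pointwise bounds in (ii) follow from \eqref{moments} and the bound on the averages.

For (iii), note that $|V|\le C\sqrt R$. The Harnack inequality on the time scale $R^{-1/2}$ gives $n(t+R^{-1/2},\cdot)\ge cn(t,z)$ within the distance $cR^{-1/4}$ of $z$. For $s$ comparable to $R^{0.35}$, the bridge of $\vartheta$ stays below $CR$ with probability at least $1/2$, so that $G_s(z,z')\ge R^{-C}e^{-C|z-z'|^2/s}$. Both $|z-z'|^2/s$ and $s\sqrt R$ are $O(R^{0.85})$, and (iii) follows.

For (iv), we use the Feynman--Kac formula. With probability at least $e^{-C(1+\theta^2)}$, the trait stays below $\theta+2$ and lies in $[\unth,\unth+1]$ at the time $1/2$. Given this, the position stays in $[x-1,x+1]$ with probability at least $e^{-C(1+\theta)}$. \hfill$\Box$

\subsection{The lower bound: the proof of Lemma \ref{lem:lower}}

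We work in the original variables. Let $q$ be the square of a smooth compactly supported function, with $\iint q=1$, translated with the velocity $(b_1,b_2)$. Integrating by parts and completing the square in $\nabla\log n$, we obtain
\begin{equation}\label{jensen}
\frac d{dt}\iint q\log n\ge\iint qV-\frac14\iint q\Big[\frac1\theta\Big(b_1-\frac{\theta q_x}q\Big)^2+\Big(b_2-\frac{q_\theta}q\Big)^2\Big].
\end{equation}
If $b_2=0$, the support of $q$ may meet $\{\theta=\unth\}$.

Suppose that the support has diameter $O(R^{0.6})$. By Lemma \ref{lem:apriori}(iii), a pointwise value of $\log n$ nearby is a lower bound for $\iint q\log n$ after a time $o(R)$, up to an error $o(R)$. Conversely, $\log n\ge\iint q\log n$ at some point of the support, so the average is a lower bound for nearby pointwise values in the same sense. It therefore suffices to integrate \eqref{jensen}.

Take for $q$ a product of two bumps of width $R^{0.6}$. Move it along a rescaled segment that either lies in $\{\theta>0\}$ or is vertical, keeping its support above $\unth$. The last term in \eqref{jensen} is then $L+o(1)$. Since $\iint qr\to a$, we obtain (ii).

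For (i), let $\phi(t,x)=\int q\,d\theta$. As $V-\rho V=r(1-\rho)^2\ge0$,
\[
\iint qV\ge\int\phi\rho V\,dx=\frac d{dt}\int\phi\rho\,dx-\int\phi_t\rho\,dx-\iint\phi_{xx}\theta n .
\]
We have $b_1=O(\sqrt R)$. By Lemma \ref{lem:apriori}(ii) and \eqref{moments}, $\int\phi\rho$ is bounded and the last two terms are $O(R^{-0.1})$. Thus the time integral of $\iint qV$ is at least $-o(R)$. Any trajectory can be replaced by a chain of segments of the two kinds above, with an arbitrarily small increase of the action: lift it by a small height and inscribe a polygon. This proves (i).

For (iii), take $b_1=b_2=0$ and $q=f^2$. Here $f$ is a fixed compactly supported function that nearly attains $\lambda$, translated by a multiple of $\ell$ to the desired position. The right side of \eqref{jensen} is then arbitrarily close to $\lambda$. We connect to the given end-points by (i), over arbitrarily short rescaled times. \hfill$\Box$

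\subsection{The upper bound: the proof of Lemma \ref{lem:upper}}

Let $B$ be the neighborhood in the definition of $g^\eps(t,z)$. We first show that, in the original variables and for all $f$,
\begin{equation}\label{form}
\iint\big(Vf^2-\theta f_x^2-f_\theta^2\big)\le\iint(\bar g+\mu)f^2 .
\end{equation}
Here $\bar g\le\lambda$ everywhere, $\bar g\le g^\eps(t,z)$ on the rescaled set $B$, and $\mu\ge0$ is a function of time whose integral over the relevant interval is $o(R)$.

If $g^\eps(t,z)=\lambda$, this follows from $V\le r$. Otherwise $\theta\ge2\eta$ on $B$ for some $\eta>0$. Write $1=\xi_1^2+\xi_2^2$, with smooth functions of $\theta/R$ such that $\xi_1=1$ for $\theta\le\eta R$ and $\xi_1=0$ for $\theta\ge2\eta R$. Up to $O(R^{-2})\|f\|^2$, the left side of \eqref{form} is the sum of its values at $\xi_1f$ and $\xi_2f$. The first is at most $\lambda\|\xi_1f\|^2$.

To treat $f_2=\xi_2f$, choose a smooth function $\beta\in[0,1]$ of the rescaled time and position. We take $\beta=1$ if $g^\eps(t,z)=a$. If $g^\eps(t,z)=0$, we take $\beta=0$ on $B$, with $1-\beta$ compactly supported in $\cW$. Then $V\le\beta r+W$, where $W=(1-\beta)|V|$. For fixed $\theta\ge\eta R$, with norms in $L^2(dx)$,
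\begin{equation}\label{homog}
\int\beta(r-a)f_2^2\,dx=\int\chi'\,\partial_x(\beta f_2^2)\,dx\le\frac\theta2\|\partial_xf_2\|^2+C\Big(\frac1\theta+\|\beta_x\|_\infty\Big)\|f_2\|^2 .
\end{equation}
By the one-dimensional inequality $\|f_2\|_\infty^2\le\|f_2\|\,\|\partial_xf_2\|$,
\[
\int Wf_2^2\,dx\le\|W\|\,\|f_2\|^{3/2}\|\partial_xf_2\|^{1/2}\le\frac\theta2\|\partial_xf_2\|^2+C\theta^{-1/3}\|W\|^{4/3}\|f_2\|^2 .
\]
This gives \eqref{form} with $\bar g=\lambda\xi_1^2+a\beta\xi_2^2$ and $\mu=CR^{-1/3}\|W\|^{4/3}+o(1)$. By H\"older's inequality and \eqref{sat},
\[
\int\mu\le C\Big(\int\|W\|^2\Big)^{2/3}+o(R)=o(R).
\]

Now define, in the rescaled variables and for $t-h\le s<t+\eps h$,
\[
\Phi(s,z')=-\frac{d(z,z')^2}{4(1+\eps)(t+\eps h-s)} .
\]
The function $d(z,\cdot)$ is locally Lipschitz in $\{\theta>0\}$, and its gradient has length at most one in our metric. Therefore
\[
\Phi_s+\theta\Phi_x^2+\Phi_\theta^2\le-\frac{\eps\,d(z,z')^2}{64h^2}\quad\text{a.e.}
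\]
If $h_\eps$ is small, the right side is at most $-\lambda$ wherever $d(z,z')\ge\eps$. Put $f=e^{R\Phi}n$. The equation and \eqref{form} give, in the original time,
\[
\frac12\frac d{dt}\|f\|^2\le\iint\big(\Phi_s+\theta\Phi_x^2+\Phi_\theta^2+\bar g+\mu\big)f^2\le\big(g^\eps(t,z)+\mu\big)\|f\|^2 ,
\]
where the terms involving $\Phi$ are evaluated in the rescaled variables.

We integrate from $R(t-h)$ to $Rt_R+R^{0.35}$. At the final time, $\Phi=o(1)$ near $z_R$, so $R^{-1}\log\|f\|\ge U_R(t_R,z_R)-o(1)$ by Lemma \ref{lem:apriori}(iii). At the initial time, $\Phi=-d^2/4(1+\eps)^2h$. Giving up one more factor $1+\eps$ in this exponent, we bound the $L^2$ norm by the supremum in the statement, at the cost of a power of $R$. \hfill$\Box$

\subsection{The linear problem: the proofs of Lemmas \ref{lem:barrier} and \ref{lem:liouville}}

Inequality \eqref{homog} with $\beta=1$, together with a partition of unity in $\theta$, shows that the essential spectrum of $\cL$ on $\T\times\Theta$ lies in $(-\infty,a]$. Hence $\lambda$ is a simple isolated eigenvalue, with a positive eigenfunction $\varphi$. For any $b>0$,
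\begin{equation}\label{corrector}
\cL\,e^{-b\theta+\chi(x)/\theta}=\big(a+b^2+O(1/\theta)\big)\,e^{-b\theta+\chi(x)/\theta}.
\end{equation}
Comparison with this function for $b=\kappa/2$, and elliptic estimates in the variables $(x/\sqrt\theta,\theta)$, give
\begin{equation}\label{phi}
\varphi+|\varphi_x|\le Ce^{-\kappa\theta/2},\qquad \varphi(x,\theta)\le C\varphi(x',\theta)\ \text{ for all }x,x' .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
For $f>0$ and $\theta\le\delta R$, our choice of $\delta$ gives
\[
\Lambda_j^{-1}\cL(\Lambda_jf)\le\cL f+\frac{16K^2\theta}{R}f+\frac{8K\theta}{\sqrt R}|f_x|,\qquad \frac{16K^2\theta}R\le\frac{\kappa^2}4 .
\]
Take $\psi=e^{-\kappa\theta/4+\chi/\theta}$, for which $\theta|\psi_x|\le C\psi$. By \eqref{corrector}, for $\theta_1$ and $R$ large,
\[
\Lambda_j^{-1}\cL(\Lambda_j\psi)\le\big(\lambda-\kappa^2/2+C\1_{\{\theta<\theta_1\}}\big)\psi .
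\]
By \eqref{phi}, $\Lambda_j^{-1}\cL(\Lambda_j\varphi)\le\lambda\varphi+CR^{-1/2}\psi$. So we may take $\psi_\mu=\varphi+\eta\psi$, with $\eta$ so small that $C\eta\psi\le(\mu-\lambda)\varphi$ for $\theta\le\theta_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:liouville}]
We first improve the rate $\lambda'$ to $\lambda$. Let $M(t)$ be the supremum of $v(t,\cdot)$ over $\{\theta\le\theta_1\}$. The hypothesis and the Harnack inequality give $v(t+2,\cdot)\ge cM(t)$ on all of $\{\theta\le\theta_1\}$. Evolve this periodic lower bound up to the time $0$, and integrate it against $\varphi$ over one period. We find $M(t)\le Ce^{\lambda t}$ for $t\le0$. In $\{\theta\ge\theta_1\}$, for $s<t\le0$, the maximum principle gives
\[
v\le C\big(e^{\lambda t}+e^{\lambda's}e^{(\lambda-\kappa^2/2)(t-s)}\big)\psi .
\]
Letting $s\to-\infty$, we obtain $v\le Ce^{\lambda t-\kappa\theta/4}$ for $t\le0$.

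The function $w=v/(e^{\lambda t}\varphi)$ solves
\[
\varphi^2w_t=(\theta\varphi^2w_x)_x+(\varphi^2w_\theta)_\theta ,
\]
and $\int\theta\varphi^2w^2d\theta\le C$. Let $Q_k=(-k^2,0)\times(-k,k)\times\Theta$. The usual energy estimate with a cut-off in $(t,x)$ reads
\[
\sup_{-k^2<t<0}\iint_{|x|<k}\varphi^2w^2+\int_{Q_k}\theta\varphi^2w_x^2\le\frac C{k^2}\int_{Q_{2k}}\theta\varphi^2w^2\le Ck .
\]
By \eqref{phi}, the difference $\tilde w=w(t,x+\ell,\theta)-w(t,x,\theta)$ then satisfies $\int_{Q_{2k}}\theta\varphi^2\tilde w^2\le Ck$. It solves the same equation as $w$, so the same energy estimate gives $\iint_{|x|<k}\varphi^2\tilde w^2\le C/k$ for $-k^2<t<0$. Letting $k\to\infty$, we see that $v$ is periodic. Finally, $e^{-\lambda t}v$ is bounded in $L^2(\T\times\Theta)$ as $t\to-\infty$. By the spectral gap, it is a multiple of $\varphi$.
\end{proof}

\subsection{The periodic solution: the proof of Lemma \ref{lem:cell}}

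Bars denote averages over $\T$, and here $V=r(1-P)$. We have $\bar P'\le C\bar P-c\bar P^2$. Also $P(t+1,\cdot)\le C\bar P(t)$, because a Gaussian density of variance at least $2\unth$ is bounded after periodization. Hence $P$ and $V$ are bounded. Inequality \eqref{entropy} on $\T$, with $p=\Gamma$ and $\zeta=1$, gives
\begin{equation}\label{cellL2}
\int_1^\infty\!\!\int_\T(1-P)^2\,dx\,dt<\infty .
\end{equation}

Fix $s_0\ge1$, let $s\in[s_0,s_0+1]$, and express $N(t+s)$ in terms of $N(t)$ by the Feynman--Kac formula. Condition on $\vartheta$ and on the end-point. The position at a time $s'\in(0,s)$ then has a density on $\T$ bounded by $C(1+\min(s',s-s')^{-1/2})$. By the Cauchy--Schwarz inequality and \eqref{cellL2}, the conditional expectation of $\int|V|$ along the path tends to zero uniformly as $t\to\infty$. Since $V$ is bounded,
\[
N(t+s)=(1+o(1))\,G_sN(t)\quad\text{uniformly in }(x,\theta).
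\]
If $s_0$ is large, a periodized Gaussian density of variance at least $2\unth s_0$ is within a factor $1\pm\eps$ of the uniform one. So, for large $t$,
\[
N(t+s,x,\theta)=(1+O(\eps))\,\big(e^{s\partial_\theta^2}\bar N(t)\big)(\theta).
\]
Integrating in $\theta$ gives $P(t+s,\cdot)=(1+O(\eps))\bar P(t)$. By \eqref{cellL2}, $\bar P(t)=1+O(\eps)$ for large $t$, and hence $P\to1$ uniformly. We take $p_0=\bar N(t)/\bar P(t)$ and $A=t+s_0$, and adjust $\eps$ by a constant factor. The tail of $p_0$ is exponential by \eqref{sharp}. \hfill$\Box$

\end{document}
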